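# Hamiltonian Flows of Polygons in Symmetric Spaces $G/H$ and Lattice Soliton Equations of mKdV and Sine-Gordon Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anco's bi-Hamiltonian hierarchies of non-stretching curve flows are extended from smooth curves to equilateral geodesic polygons. The irreducible Riemannian symmetric spaces and edge directions that allow this are determined: a nontrivial local flow whose action on the turning angles is independent of the edge length exists if and only if the edge direction is minuscule. For each such direction the frame equations encode two compatible Poisson brackets and a hierarchy of commuting local flows, which exist for all time on regular closed polygons. The hierarchy includes a discrete mKdV map and a discrete wave map, and its continuum limit is the smooth hierarchy. Both vector mKdV hierarchies associated with $G/SO(N)$ are covered.

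## 1. Introduction

Flows of non-stretching curves are a geometric source of soliton equations and their Hamiltonian structures. Anco [1] showed that the torsion and curvature equations of a parallel frame in $SO(N+1)/SO(N)$ and $SU(N)/SO(N)$ produce bi-Hamiltonian hierarchies containing an mKdV map and a wave map. He later extended this to all Riemannian symmetric spaces, with one hierarchy for each isotropy orbit of tangent directions $e$ [2]. The present paper determines when this structure survives exactly after the curve is replaced by a geodesic polygon.

The answer depends on whether $e$ can be scaled to be *minuscule*, meaning that $\operatorname{ad}e$ has eigenvalues $0,\pm1$ in the noncompact form. For minuscule $e$ we obtain compatible Poisson brackets (Theorem 1) and commuting local lattice equations (Theorem 2). These give polygon flows whose leading terms for short edges are the flows of [1, 2] (Theorem 3). For every other $e$, all local flows that are independent of the edge length are trivial (Theorem 4). For example, $\mathbb{CP}^2$ has a smooth hierarchy but no polygonal one of this kind.

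The closest earlier work is by Doliwa and Santini [3]. They derived the Ablowitz–Ladik hierarchy from polygons in $S^2$ and $S^3$, and the independence requirement used here is theirs. For spheres of any dimension our lowest flow is the known discrete Heisenberg chain [4], and Jordan triple analogs of related lattices appear in [5]. The lowest flows for both spaces $G/SO(N)$ occur in Adler's classification [6], which gives them one presymplectic structure and leaves their bi-Hamiltonian structure open. Other lattice versions of the vector mKdV equations are discussed in [7].

Hamiltonian pairs for polygons in centro-affine and projective geometry were found in [8, 9]. From [9] we take the idea of proving compatibility through two-forms on a space of polygons. Resolvent expansions and loop algebra splittings are standard tools [10].

## 2. Polygon flows, parallel frames, and symmetric spaces

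Let $\mathfrak g=\mathfrak h\oplus\mathfrak p$ be a Cartan decomposition of a noncompact simple real Lie algebra, with involution $\sigma$ and Killing form $\langle\,,\rangle$. Let $G$ be the adjoint group and $H$ its maximal compact subgroup. The spaces $G/H$ and their compact duals, with Lie algebra $\mathfrak h\oplus i\mathfrak p$, give all simply connected irreducible symmetric spaces [11].

For $T\in\mathfrak p$ the operator $\operatorname{ad}T$ is symmetric in the positive inner product $-\langle u,\sigma v\rangle$. Denote its eigenspaces by $\mathfrak g_\alpha(T)$. Fix $0\ne e\in\mathfrak p$ and put $\mathcal O=\operatorname{Ad}(H)e$. The orbits of minuscule vectors are the symmetric R-spaces [12]. They exist exactly when the restricted root system has type $A$, $B$, $C$, $D$, $E_6$ or $E_7$.

A *polygon of type $e$ and mesh $s$* has vertices $\gamma_n=F_n\cdot o$, $n\in\mathbb Z$, where
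$$F_{n+1}=F_nz^{T_n},\qquad T_n\in\mathcal O,\qquad z=\exp s,\quad z^{T}=\exp(sT).\tag{1}$$
Here $s$ is real in the noncompact space and imaginary in the compact one, and $z\neq\pm1$. The edges $F_n\exp(\tau sT_n)\cdot o$, $0\le\tau\le1$, are congruent geodesic segments, and the frames $F_n$ are parallel along them.

For a flow of polygons write $V_n=F_n^{-1}\partial_tF_n$ and $\partial_tT_n=[A_n,T_n]$ with $A_n\in\mathfrak h$. The $\mathfrak p$-part of $V_n$ is the velocity of $\gamma_n$ in the frame. Differentiating (1) gives
$$\operatorname{Ad}(z^{T_n})(V_{n+1}+A_n)=V_n+A_n.\tag{2}$$
A quantity is *local* if it is an analytic function, the same for each $n$, of finitely many neighboring $T$'s.

Until Section 5, let $e$ be minuscule. Write $\pi_n^+,\pi_n^0,\pi_n^-$ for the eigenprojections of $\operatorname{ad}T_n$. On $\mathfrak p$, the operator $(\operatorname{ad}T_n)^2=1-\pi_n^0$ projects onto the tangent space of $\mathcal O$, and $\pi_n^0$ projects onto the normal space. Put
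$$\Delta u_n=u_{n+1}-u_n,\quad \bar u_n=\tfrac12(u_{n+1}+u_n),\quad \lambda=2\frac{z-1}{z+1},\quad \chi=z-2+z^{-1},\quad c=\tfrac12(z-z^{-1}),$$
so that $c\lambda=\chi$ and $c/\lambda=1+\chi/4$. Projecting on the three eigenspaces shows that (2) is equivalent to
$$\lambda\,\partial_tT=\Delta V+\lambda[T,\bar V].\tag{3}$$
Set $V=\chi W+cy$ with $W\in\mathfrak h$ and $y\in\mathfrak p$. Then (3) splits into the discrete curvature and torsion equations
$$\Delta W+[T,\bar y]=0,\qquad \pi^0\Delta y=0,\tag{4}$$
$$\partial_tT=\Delta y-\chi\big([\bar W,T]-\tfrac14\Delta y\big).\tag{5}$$
The mesh enters only through $\chi$, which plays the role of the curvature factor in [1].

## 3. Bi-Hamiltonian operators and lattice soliton equations for minuscule edge types

Fix $m\geq1$ and $k\in H$. Call a sequence *twisted* if $u_{n+m}=\operatorname{Ad}(k)u_n$. Let $\mathcal X\simeq\mathcal O^m$ be the space of twisted sequences $T$. A closed $m$-gon with holonomy $k$ gives a point of $\mathcal X$. Unlabelled sums run over one period, so $\sum\langle\bar u,\Delta v\rangle=-\sum\langle\Delta u,\bar v\rangle$.

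A twisted solution $(W,y)$ of (4) will be called a *lift* of the covector $\eta=(1-\pi^0)\bar y$. Equation (5) now reads $\partial_tT=\mathcal E\eta-\chi\mathcal H\eta$, with the nonlocal operators
$$\mathcal E\eta=\Delta y,\qquad \mathcal H\eta=[\bar W,T]-\tfrac14\Delta y.\tag{6}$$
They are skew, because (4) gives
$$\sum\langle\eta,\mathcal E\eta'\rangle=\sum\langle\bar y,\Delta y'\rangle,\qquad 
\sum\langle\eta,\mathcal H\eta'\rangle=\sum\langle\bar W,\Delta W'\rangle-\tfrac14\sum\langle\bar y,\Delta y'\rangle.\tag{7}$$

We first find their domain. A lift $(W^0,y^0)$ of zero has $W^0$ constant, $\Delta y^0$ tangent and $\bar y^0$ normal. It is determined by its value at one vertex. Hence the vectors $[W^0,T]$ and $\Delta y^0$ span a distribution $\mathcal D$ on $\mathcal X$ of rank at most $\dim\mathfrak g$.

A covector $\eta$ has a lift exactly when $\eta\perp\mathcal D$. Indeed, $\Delta W=-[T,\eta]$ is solvable exactly when $\eta$ is orthogonal to all $[W^0,T]$. The kernel of the map $y\mapsto(1-\pi^0)\bar y+\pi^0\Delta y$ consists of the $y^0$. By summation by parts its image is orthogonal to all $\Delta y^0+\bar y^0$, and by a dimension count it is their full orthogonal complement.

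Let $\mathcal X^\circ$ be the open dense set on which the rank of $\mathcal D$ and the dimension of the space of lifts of zero are locally constant. There the lifts form a vector bundle. For locally defined functions $f,g$ that are constant along $\mathcal D$, put
$$\{f,g\}=\sum\langle\nabla f,(\mathcal E-\chi\mathcal H)\nabla g\rangle .$$
This does not depend on the choice of lift.

To prove the Jacobi identity, fix a real $s\ne0$. On the space $G\times\mathcal X^\circ$ of pairs $(F_0,T)$ consider the forms $\theta_n=F_n^{-1}dF_n$. Smooth families of lifts correspond to the $G$-invariant vector fields $X$ for which $V_n=\theta_n(X)$ is twisted. Call these *motions*. They are the invariant fields that annihilate the function $F_mkF_0^{-1}$, so they are closed under Lie brackets. Introduce
$$\Omega_1=d\sum_{n=0}^{m-1}\langle T_n,\theta_n\rangle,\qquad \Omega_2=\sum_{n=0}^{m-1}\langle\theta_n\wedge\theta_{n+1}\rangle .$$
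The second form is modeled on the fusion form of [13].

By the Maurer–Cartan equation, $\Omega_1(X,X')$ equals $\sum\langle XT_n+\chi[W_n,T_n],cy'_n\rangle$ minus the same expression with $X,X'$ exchanged. Equations (4) and (5) give $XT_n+\chi[W_n,T_n]=c(\lambda^{-1}\Delta y_n-\tfrac12\lambda\eta_n)$. Substituting $y'=\bar y'-\frac12\Delta y'$, and evaluating $\Omega_2$ directly, we find
$$\Omega_1(X,X')=-2c\sum\langle\bar y,\Delta y'\rangle,\qquad 
\Omega_2(X,X')=2\chi^2\sum\langle\bar W,\Delta W'\rangle+2c^2\sum\langle\bar y,\Delta y'\rangle .$$
With $\Theta(\theta)=\langle\theta\wedge[\theta\wedge\theta]\rangle$, the Maurer–Cartan equation also gives
$$6\,d\langle\theta_n\wedge\theta_{n+1}\rangle=\Theta(\theta_{n+1})-\Theta(\theta_n)-\Theta(\Delta\theta_n).$$
The last term vanishes, since $\pi_n^0\Delta\theta_n=0$ and three degrees $\pm1$ cannot add up to zero. The other terms telescope to zero on motions.

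By (7), some constant linear combination $B$ of $\Omega_1,\Omega_2$ satisfies $B(X,X')=\sum\langle\eta,X'T\rangle$, and we have shown that $dB$ vanishes on motions. If $X_f$ is a lift of $\nabla f$, then $B(X_f,X)=Xf$ for every motion $X$. Therefore
$$0=dB(X_f,X_g,X_h)=\sum_{\rm cyc}\big(X_f\{g,h\}+[X_f,X_g]h\big)=-\sum_{\rm cyc}X_f\{g,h\}.$$
Taking $f=0$, with an arbitrary lift, shows that $\{g,h\}$ is constant along $\mathcal D$. For general $f$ this is the Jacobi identity. If $X_1,X_2$ both lift zero, then $dB=0$ gives $B([X_1,X_2],X)=0$ for all motions $X$, so $\mathcal D$ is involutive. Since $\chi>0$ was arbitrary, we have proved the following.

**Theorem 1.** *Let $e$ be minuscule. On $\mathcal X^\circ$ the distribution $\mathcal D$ is involutive, of rank at most $\dim\mathfrak g$ for every $m$. The operators $\mathcal H$ and $\mathcal E$ define compatible Poisson brackets on its local leaf spaces.*

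We next construct the hierarchy. Call a sequence $T$, or its polygon, *regular* if each map $\pi_n^+:\mathfrak g_1(T_{n-1})\to\mathfrak g_1(T_n)$ is invertible. Let $\rho_n\in(0,1]$ be the squared determinant of this map in orthonormal bases. Regularity is a generic condition and holds whenever the turning angles are small.

Write $\mathfrak q^\pm(T)=\mathfrak g_0(T)+\mathfrak g_{\pm1}(T)$ and $\mathcal C=\operatorname{Ad}(G)e$. By regularity there is a unique $x\in\mathfrak g_1(T_{n-1})$ with
$$Q_n^0:=T_{n-1}+x\in\mathfrak q^-(T_n).$$
Since $Q_n^0=\operatorname{Ad}(\exp(-x))T_{n-1}$, it lies in $\mathcal C$ and has the same $\mathfrak g_1$ and $\mathfrak q^+$ as $T_{n-1}$. The subalgebra $\mathfrak q^-(T_n)$ is an $\operatorname{ad}Q_n^0$-invariant complement of $\mathfrak g_1(Q_n^0)$, so it equals $\mathfrak q^-(Q_n^0)$. Taking Killing-orthogonal spaces gives $\mathfrak g_{-1}(T_n)=\mathfrak g_{-1}(Q_n^0)$. Computing traces on the common filtration $\mathfrak g_{-1}\subset\mathfrak q^-\subset\mathfrak g$ gives $\langle Q_n^0-T_n,\mathfrak q^-(T_n)\rangle=0$. Thus
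$$Q_n^0-T_{n-1}\in\mathfrak g_1(T_{n-1})=\mathfrak g_1(Q_n^0),\qquad Q_n^0-T_n\in\mathfrak g_{-1}(T_n)=\mathfrak g_{-1}(Q_n^0).\tag{8}$$

The linear map $(\pi_n^+,\pi_{n-1}^-)$ has kernel $\mathfrak g_0(Q_n^0)$, so it provides coordinates on $\mathcal C$ centered at $Q_n^0$. Hence the equations
$$\pi_n^+Q_n=z\,\pi_n^+Q_{n+1},\qquad \pi_{n-1}^-Q_n=z\,\pi_{n-1}^-Q_{n-1}\tag{9}$$
recursively determine unique formal curves $Q_n=\sum_{j\ge0}Q_n^jz^j$ in $\mathcal C$. The coefficient $Q_n^j$ is an $H$-equivariant analytic function of $T_{n-j-1},\dots,T_{n+j}$. We claim that
$$\operatorname{Ad}(z^{T_n})Q_{n+1}=Q_n.\tag{10}$$

Every finite stretch of a regular sequence extends to a regular twisted one, so it suffices to check (10) in the twisted case. There the series converge for small $z$ by the implicit function theorem. By (9), the left side of (10) is $Q_n+\pi_n^0\Delta Q_n$. It lies in $\mathcal C$ for small $z>0$ and tends to $Q_n^0$ by (8). The map $(\pi_n^+,\pi_n^-)$ is injective on the tangent space $\mathfrak g_1(T_{n-1})\oplus\mathfrak g_{-1}(T_n)$ of $\mathcal C$ at $Q_n^0$, and hence on $\mathcal C$ near $Q_n^0$. It takes the same value on both sides of (10), which proves the claim.

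Since $\chi^{-1}=z/(1-z)^2$ is a local parameter at $z=0$, we can define local quantities $W^{(j)}\in\mathfrak h$ and $y^{(j)}\in\mathfrak p$ by
$$Q=\sum_{j\ge0}\chi^{-j}\big(\lambda W^{(j)}+y^{(j)}\big).\tag{11}$$
By (10), $V=cQ$ solves (3) with $\partial_tT=0$. So each pair $(W^{(j)},y^{(j)})$ solves (4), and the corresponding covectors obey
$$\mathcal H\eta^{(0)}=0,\qquad \mathcal E\eta^{(j)}=\mathcal H\eta^{(j+1)}.\tag{12}$$

These covectors are gradients. To see this, put
$$M_n=z\operatorname{Ad}(z^{-T_n})=\pi_n^++z\pi_n^0+z^2\pi_n^- .$$
It maps $\mathfrak g_1(Q_n)$ to $\mathfrak g_1(Q_{n+1})$, invertibly even at $z=0$. Let $\rho_n(z)$ be the squared determinant of this map in orthonormal bases, so that $\rho_n(0)=\rho_n$. Define Hamiltonians with local densities by
$$\sum_{j\ge0}\chi^{-j}H^{(j)}=-\lambda^{-1}\sum\log\rho_n(z),\qquad H^{(0)}=\tfrac12\sum\log\rho_n .$$

The product of the $\rho_n(z)$ is the squared determinant of $\operatorname{Ad}(k^{-1})M_{m-1}\cdots M_0$ on $\mathfrak g_1(Q_0)$, and this operator commutes with $\operatorname{ad}Q_0$. The projection onto $\mathfrak g_1(Q_n)$ is $\Pi_n=\frac12(\operatorname{ad}Q_n+(\operatorname{ad}Q_n)^2)$. It satisfies $\operatorname{tr}(\Pi_n\operatorname{ad}u)=\frac12\langle Q_n,u\rangle$, since adjoint operators are skew for the Killing form. For $\delta T=[A,T]$ we obtain
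$$\delta\sum\log\rho_n(z)=2\sum\operatorname{tr}(\Pi_nM_n^{-1}\delta M_n)
=-\sum\langle Q_n,A_n-\operatorname{Ad}(z^{T_n})A_n\rangle=\sum\langle\Delta Q,A\rangle .$$
As $\Delta Q=-\lambda[T,\bar Q]$, this equals $-\lambda\sum\langle\bar Q,\delta T\rangle$. Hence $\nabla H^{(j)}=\eta^{(j)}$, and we have the bi-Hamiltonian lattice equations
$$\partial_jT=\Delta y^{(j)}=\mathcal E\nabla H^{(j)}=\mathcal H\nabla H^{(j+1)},\qquad j=0,1,2,\dots\tag{13}$$

Skew-symmetry and (12) give the Lenard identities
$$\{H^{(i)},H^{(j)}\}_{\mathcal H}=\{H^{(i-1)},H^{(j+1)}\}_{\mathcal H}=\dots=\{H^{(0)},H^{(i+j)}\}_{\mathcal H}=0,$$
and so the $\mathcal E$-brackets vanish too. This uses only (7) and (12), so it holds at every regular point of $\mathcal X$. In particular $H^{(0)}$ is conserved. Since all $\rho_n\le1$, a solution stays in the compact set where every $\rho_n\ge\exp(2H^{(0)})$. It therefore exists for all time.

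There is also a $-1$ flow, defined on infinite sequences. Let $\Gamma_n\in\mathfrak p$ be a development of the polygon, so that $\Delta\Gamma=T$, and fix $w\in\mathfrak p$. Then $y=w$, $W=[w,\Gamma]$ solves (4), with $\mathcal E\eta=0$. After rescaling time, (5) becomes the lattice sine-Gordon equation
$$\partial_{-1}\Delta\Gamma=[\Delta\Gamma,[w,\bar\Gamma]].\tag{14}$$
The flows (13) act on developments by $\partial_j\Gamma=y^{(j)}$.

It remains to show that all these flows commute. By (5) and (12), they satisfy (2) identically in $z$, with
$$V^{(j)}=\sum_{i=0}^j\chi^{j-i}\big(\chi W^{(i)}+cy^{(i)}\big),\qquad V^{(-1)}=[w,\Gamma]+\lambda^{-1}w.\tag{15}$$
Each of these obeys $V(1/z)=\sigma V(z)$. Each has the form $V^{(j)}=f_jQ+R^{(j)}$, where $R^{(j)}$ is a power series in $z$, $f_j=c\chi^j$ for $j\geq0$, and $f_{-1}=0$.

Differentiating (10) shows that $S_n=\partial_jQ_n+[V_n^{(j)},Q_n]$ satisfies $zS_{n+1}=M_nS_n$. Also $S_n\in\mathfrak g_1(Q_n)\oplus\mathfrak g_{-1}(Q_n)$. Because $M_n$ is invertible on $\mathfrak g_1(Q_n)$ at $z=0$, the $z$-adic order of a nonzero $\mathfrak g_1$-component would drop by one at each step to the right. The pole orders are bounded uniformly in $n$, so this component vanishes. The same argument with $z\operatorname{Ad}(z^{T_n})$, moving to the left, removes the $\mathfrak g_{-1}$-component.

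Thus $\partial_jQ=[Q,R^{(j)}]$, and consequently
$$E_{ij}:=\partial_iV^{(j)}-\partial_jV^{(i)}+[V^{(i)},V^{(j)}]=\partial_iR^{(j)}-\partial_jR^{(i)}+[R^{(i)},R^{(j)}].$$
For $j\ge0$, $V^{(j)}$ is a Laurent polynomial vanishing at $z=1$, so the same holds for $E_{ij}$ when $i,j\ge0$. It also holds for $i=-1$, because $\lambda^{-1}V^{(j)}$ is a Laurent polynomial with value $y^{(j)}$ at $z=1$. Now $E_{ij}$ has no pole at $0$, and by the symmetry $z\to1/z$ it has none at $\infty$. Hence $E_{ij}=0$. Since $[\partial_i,\partial_j]z^{T_n}=z^{T_n}E_{ij,n+1}-E_{ij,n}z^{T_n}$, the flows commute, both on $T$ and on the frames.

**Theorem 2.** *Let $e$ be minuscule. On regular sequences, the equations (13) form a hierarchy of commuting, local, $H$-equivariant, bi-Hamiltonian flows with Lax pairs (2), (15). The $H^{(j)}$ are in involution for both brackets. Solutions with regular twisted data exist and remain regular for all time. Every flow (13) is a symmetry of the lattice sine-Gordon equation (14).*

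The combination $V=\chi W^{(j)}+cy^{(j)}$ of these flows is the geometric motion
$$\partial_t\gamma_n=c\,F_n\cdot y_n^{(j)},\qquad \partial_tT=\mathcal H\nabla\big(H^{(j+1)}-\chi H^{(j)}\big).\tag{16}$$
It keeps closed polygons closed, because $V$ is twisted and so $F_mkF_0^{-1}$ is constant. The velocity $y^{(0)}$ is the $\mathfrak p$-part of $Q^0$. By (9), $Q_n^1$ is the $\mathfrak g_1(Q_n^0)$-component of $Q^0_{n+1}$ plus the $\mathfrak g_{-1}(Q_n^0)$-component of $Q^0_{n-1}$. Hence the $+1$ flow, which we call the *discrete mKdV map*, has
$$y_n^{(1)}=\tfrac12\Big([Q_n^0,Q^0_{n+1}-Q^0_{n-1}]+[Q_n^0,[Q_n^0,Q^0_{n+1}+Q^0_{n-1}]]\Big)_{\mathfrak p}.\tag{17}$$
In the $-1$ flow the velocity is parallel along the polygon. This is the discrete form of the wave map equation $\nabla_x\gamma_t=0$.

To take the continuum limit, sample a smooth curve in $\mathcal O$ by $T_n=T(x+(n+\frac12)\varepsilon)$. A local quantity $u$ then has an expansion $\sum_d\varepsilon^du_d$, where $u_d$ is a differential polynomial with $d$ derivatives in total. Its *order* is the least $d$ with $u_d\not\equiv0$.

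Suppose that $u$ has finite order $d\geq1$ and $\pi^0\Delta u=0$. In local coordinates $q$ on $\mathcal O$, let $q^{(r)}$ be the highest derivative occurring in $u_d$. The coefficient of $q^{(r+1)}$ in $D_xu_d$ is $\partial u_d/\partial q^{(r)}\neq0$, so $\Delta u$ has order $d+1$. If $[T,u_d]$ vanished, this coefficient would lie in $\mathfrak g_0(T)$, contradicting $\pi^0D_xu_d=0$. So $[T,\bar u]$ has order $d$.

This applies to $W^{(j+1)}$ and $y^{(j+1)}$, which vanish on geodesics because $Q=T$ there. By (4), the order of $y^{(j+1)}$ exceeds that of $W^{(j+1)}$ by one. By (12), $W^{(j+1)}$ then has the same order as $\Delta y^{(j)}$. Starting from $y^{(0)}=T+O(\varepsilon)$, induction gives
$$y^{(j)}=\varepsilon^{2j}\big(\mathbf y^{(j)}+O(\varepsilon)\big),\qquad W^{(j+1)}=\varepsilon^{2j+1}\big(\mathbf W^{(j+1)}+O(\varepsilon)\big),$$
with nonzero leading terms satisfying
$$\mathbf y^{(0)}=T,\qquad D_x\mathbf y^{(j)}=[\mathbf W^{(j+1)},T],\qquad D_x\mathbf W^{(j+1)}=[\mathbf y^{(j+1)},T].\tag{18}$$

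The highest-derivative argument also shows that (18) has only one solution in homogeneous differential polynomials of these weights. Equations (18) are the torsion and curvature recursion of [1, 2], written in a frame that is parallel for the Riemannian connection. So $\mathbf y^{(j)}$ is the velocity of the smooth $+j$ flow, up to normalization. In particular
$$\mathbf y^{(1)}=T_{xx}+\tfrac32[T_x,[T_x,T]]$$
is the mKdV map, the double bracket changing sign in the compact form.

**Theorem 3.** *In an irreducible symmetric space of compact or noncompact type, regular polygons of any minuscule type carry the commuting bi-Hamiltonian flows (16). Regular closed polygons evolve for all time and stay closed. The $+1$ flow is the discrete mKdV map (17), and the $-1$ flow is a discrete wave map. As $|s|=\varepsilon\to0$, the velocity of the $+j$ flow divided by $\varepsilon^{2j+1}$ tends to that of the smooth $+j$ flow of [1, 2].*

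## 4. Vector lattice equations for $SO(N+1)/SO(N)$ and $SU(N)/SO(N)$

For the sphere take $\mathfrak g=\mathfrak{so}(N,1)$, so that $\mathfrak p=\mathbb R^N$ and $\mathcal O$ is the unit sphere. Conditions (8) say that $y=y_n^{(0)}$ satisfies $y\cdot T_{n-1}=y\cdot T_n=1$ and $[T_{n-1}+T_n,y]=0$. Regularity therefore means $T_n\ne-T_{n-1}$, and the lowest flow is
$$\partial_0T_n=\frac{T_{n+1}+T_n}{1+T_{n+1}\cdot T_n}-\frac{T_n+T_{n-1}}{1+T_n\cdot T_{n-1}}.\tag{19}$$

For $SU(N)/SO(N)$ take $\mathfrak g=\mathfrak{sl}(N,\mathbb R)$. There are $N-1$ minuscule types, given by $T_n=P_n-\frac rNI$ with $P_n$ an orthogonal projection of rank $r$. By (8), $Q_n^0+\frac rNI$ is the projection onto the image of $P_{n-1}$ along the kernel of $P_n$.

Up to orientation, the direction used in [1] is $r=1$. Writing $P_n=p_np_n^{T}$ with $|p_n|=1$, we get $Q^0_n=p_{n-1}p_n^T/(p_{n-1}\cdot p_n)-\frac1NI$ and
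$$\partial_0p_n=\frac12\left(\frac{p_{n+1}}{p_{n+1}\cdot p_n}-\frac{p_{n-1}}{p_n\cdot p_{n-1}}\right).\tag{20}$$
Up to a rescaling of time, (19) and (20) are the cases $\delta=1$ and $\delta=0$ of the lattice $(V_6)$ in [6].

**Corollary.** *For every $N\ge2$, the lattices (19) and (20) are bi-Hamiltonian. They are the lowest members of hierarchies whose continuum limits are the two vector mKdV hierarchies of [1].*

## 5. Absence of local flows for all other edge types

Now let $e\neq0$ be arbitrary. Write $\mathfrak g_\alpha=\mathfrak g_\alpha(e)$, and let $u^\alpha$ be the component of $u$ in $\mathfrak g_\alpha$. Put $\mathfrak m=\mathfrak h\cap[e,\mathfrak g]$, $\mathfrak n=\bigoplus_{\alpha>0}\mathfrak g_\alpha$ and $Z=\operatorname{Ad}(z^e)$. Spaces are complexified where needed.

A polygon with small turning angles has adapted frames satisfying $\Phi_{n+1}=\Phi_ng_nz^e$, where $g_n=\exp u_n$ and $u_n\in\mathfrak m$ is the discrete principal normal. For a flow, $U_n=\Phi_n^{-1}\partial_t\Phi_n$ and $K_n=(\partial_tg_n)g_n^{-1}\in\mathfrak h$ satisfy
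$$K_n=\operatorname{Ad}(\exp u_n)ZU_{n+1}-U_n.\tag{21}$$

Following [3], call the flow *local and mesh-independent* if two conditions hold:

- $K_n$ and $U_n$ are analytic functions of $u_{n-r},\dots,u_{n+r}$ near $0$, the same for each $n$.
- Equation (21) holds for all $s$ in a real or imaginary interval, with $r$ and $K_n$ independent of $s$.

The flow is *trivial* if $K_n=\operatorname{Ad}(g_n)b_{n+1}-b_n$ with $b_n\in\mathfrak h\cap\mathfrak g_0$. A trivial flow only changes the frames and leaves the shape of the polygon fixed.

For minuscule $e$, the flows (13) are local and mesh-independent. Indeed, write $T_n=\operatorname{Ad}(h_n)e$ and $\Phi_n=F_nh_{n-1}$, and let $\partial_th_n=A_nh_n$ with $A_n=[\partial_tT_n,T_n]$. Then
$$U_n=\operatorname{Ad}(h_{n-1}^{-1})(V^{(j)}_n+A_{n-1}),\qquad K_n=\operatorname{Ad}(h_{n-1}^{-1})(A_n-A_{n-1})$$
are local in $u$ by equivariance. The flow $\partial_0$ is nontrivial, since its continuum limit shows that it changes $\langle T_{n-1},T_n\rangle$.

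Suppose from now on that no multiple of $e$ is minuscule. We need the following algebraic fact:
$$\zeta\in\mathfrak g_0,\quad[[\zeta,\mathfrak n],\mathfrak n]=0\quad\Longrightarrow\quad\zeta=0.\tag{22}$$
Let $\mathfrak g_{\max}$ be the top eigenspace. Any nonzero $\mathfrak g_0$-submodule of $\mathfrak g$ that commutes with $\mathfrak n$ equals $\mathfrak g_{\max}$. Indeed, by the Poincaré–Birkhoff–Witt theorem, each of its nonzero graded pieces is the top piece of the ideal it generates, and that ideal is $\mathfrak g$.

In particular, $\mathfrak g_{\max}$ is both the center of $\mathfrak n$ and the last nonzero term of its lower central series. Since $\mathfrak n\neq\mathfrak g_{\max}$, it follows that $\mathfrak g_{\max}\subset[\mathfrak n,\mathfrak n]$. An element $\zeta$ as in (22) preserves degrees and maps $\mathfrak n$ into $\mathfrak g_{\max}$, so it kills the lower graded pieces of $\mathfrak n$. As a derivation it also kills $[\mathfrak n,\mathfrak n]$. Thus it centralizes $\mathfrak n$, and by Killing duality it centralizes $\sigma\mathfrak n$. The elements of $\mathfrak g_0$ with this property form a proper ideal of $\mathfrak g$, which proves (22).

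Take a local mesh-independent flow. Shrink the interval so that $z^\alpha\ne\pm1$ for all nonzero eigenvalues $\alpha$. After subtracting a trivial flow, we may assume that $U_n$ has no component in $\mathfrak h\cap\mathfrak g_0$ at one value $s_0$. We show that the Taylor terms $K_{(d)},U_{(d)}$ of every degree $d$ in $u$ vanish.

In degree zero, $K_{(0)}=(Z-1)U_{(0)}\in\mathfrak m$. Pairing the degree-one part of (21) with $e$, for constant $u_n=u$, gives $\langle ZU_{(0)},[e,\mathfrak m]\rangle=0$. The component of $ZU_{(0)}$ in $[e,\mathfrak m]$ is $\frac12\coth(\frac s2\operatorname{ad}e)K_{(0)}$. Hence $K_{(0)}=0$ and $U_{(0)}=\xi(s)\in\mathfrak g_0$.

In degree one, substitute $u_n=\mu^nu$. The symbols are Laurent polynomials in $\mu$ and satisfy
$$K_{(1)}(\mu)u=(\mu Z-1)U_{(1)}(\mu)u+[u,\xi].$$
For $\alpha\neq0$, set $\mu=z^{-\alpha}$ and vary $s$. This shows that $(K_{(1)}(\mu)u)^\alpha=\omega_\alpha(\mu)u^\alpha$ for an operator Laurent polynomial $\omega_\alpha$ independent of $s$, and that
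$$\omega_\alpha(z^{-\alpha})=-\operatorname{ad}\xi\,|_{\mathfrak g_\alpha},\qquad 
(U_{(1)}(\mu)u)^\alpha=\frac{\omega_\alpha(\mu)+\operatorname{ad}\xi}{\mu z^\alpha-1}\,u^\alpha.\tag{23}$$

In degree two, take $u\in\mathfrak g_\alpha$ and $v\in\mathfrak g_\beta$ with $\alpha,\beta>0$, and substitute $u_n=\mu^n(u+\sigma u)+\nu^n(v+\sigma v)$. Consider the part of (21) that is bilinear in $u,v$ and lies in $\mathfrak g_{\alpha+\beta}$. When $\mu\nu z^{\alpha+\beta}=1$, the term $U_{(2)}$ drops out. With $\tau=\mu z^\alpha$, equation (23) gives
$$K_{(2)}^{\alpha+\beta}=-\frac{[u,(\omega_\beta(\nu)+\operatorname{ad}\xi)v]+\tau[(\omega_\alpha(\mu)+\operatorname{ad}\xi)u,v]}{\tau-1}+\tfrac12[u,[v,\xi]]+\tfrac12[v,[u,\xi]].$$
Using (23) on $\mathfrak g_{\alpha+\beta}$, this becomes
$$K_{(2)}^{\alpha+\beta}=\frac{\tau+1}{2(\tau-1)}\Lambda+\tfrac12[u,\omega_\beta(\nu)v]-\tfrac12[\omega_\alpha(\mu)u,v],$$
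where
$$\Lambda=\omega_{\alpha+\beta}(\mu\nu)[u,v]-[\omega_\alpha(\mu)u,v]-[u,\omega_\beta(\nu)v].$$

So $\tau(\Xi-\Lambda)=\Xi+\Lambda$, where $\Xi$ and $\Lambda$ are Laurent polynomials in $\mu,\nu$ independent of $s$. Substitute $\nu=\mu^{-1}z^{-\alpha-\beta}$. The left side is then a combination of powers of $z$ with exponents in $\alpha+(\alpha+\beta)\mathbb Z$, while the right side has exponents in $(\alpha+\beta)\mathbb Z$. These sets are disjoint, so both sides vanish and $\Lambda\equiv0$.

The monomials $\mu^l$ with $l\ne0$ occur only in the middle term of $\Lambda$, so $[\omega_\alpha(\mu)u,v]$ is independent of $\mu$. By (23), $\zeta=\xi(s)-\xi(s_0)$ satisfies the hypothesis of (22). Thus $\xi$ is constant, and $K_{(1)}u\equiv[u,\xi]$ modulo $\mathfrak g_0$. Since $K\in\mathfrak h$, the $\mathfrak p$-part of $\xi$ commutes with $\mathfrak m$, hence with $\mathfrak n$, and vanishes by (22). The $\mathfrak h$-part vanishes by our normalization. Therefore $U_{(0)}=0$.

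Finally, suppose that $U$ vanishes below some degree $d\geq1$. The symbols then satisfy
$$K_{(d)}=(\mu_1\cdots\mu_dZ-1)U_{(d)}.$$
For $\alpha\ne0$, the Laurent polynomial $K_{(d)}^\alpha$ vanishes on infinitely many hypersurfaces $\mu_1\cdots\mu_d=z^{-\alpha}$. So it is zero, and so is $U^\alpha_{(d)}$. It follows that $U_{(d)}=K_{(d)}/(\mu_1\cdots\mu_d-1)$ is independent of $s$ and lies in $\mathfrak h\cap\mathfrak g_0$. It vanishes by the normalization. By induction and analyticity, $U=0$ and $K=0$.

**Theorem 4.** *Polygons of type $e$ in an irreducible Riemannian symmetric space admit a nontrivial local mesh-independent flow if and only if a multiple of $e$ is minuscule. In that case they admit the whole hierarchy of Theorems 2 and 3.*

## 6. Concluding remarks

Smooth curves carry a bi-Hamiltonian hierarchy for every tangent direction [2]. By Theorems 3 and 4, this hierarchy is the limit of local mesh-independent polygon flows exactly when the orbit of directions is a symmetric R-space. This includes both cases treated in [1]. No direction qualifies in $\mathbb{CP}^n$ or $\mathbb{HP}^n$ with $n\geq2$, or in the Cayley plane.

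The continuum limit proved here concerns the equations of motion. Convergence of solutions and Liouville integrability on $\mathcal X$ are not addressed. Theorem 4 also leaves open discretizations that have additional variables on the edges, or whose equations depend on the mesh.
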